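\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\em #1:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\Remark}{\par\medskip\noindent{\em Remark.}\ }
\newcommand{\Example}{\par\medskip\noindent{\em Example.}\ }

\title{Necessary and sufficient conditions for regularized heat trace expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

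\begin{document}
\maketitle

\begin{abstract}
We characterize the potentials for which the remainder in the non-commutative Taylor formula for the Schr\"odinger semigroup is of trace class, or lies in a given Schatten class. We also characterize those for which its trace has a small time expansion, either complete or to a prescribed order. This turns a theorem of Hitrik and Polterovich on long range potentials into an equivalence. For the orders of regularization occurring in their theorem, the potential is only assumed to be locally square integrable, with the operator bounded from below.
\end{abstract}

\section{Introduction and main results}

This paper determines when the heat semigroup of a Schr\"odinger operator $H=H_0+V$, $H_0=-\Delta$, in $\R^n$ has a regularized trace, and when this trace has an asymptotic expansion. The regularization in question is
\begin{equation}\label{RN}
R_N(t)=e^{-tH}-\sum_{m=0}^N\frac{t^m}{m!}X_me^{-tH_0},\qquad
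X_m=\sum_{k=0}^m(-1)^k\binom mk H^kH_0^{m-k}.
\end{equation}
It goes back to the commutator expansions of Agmon and Kannai~\cite{AK} and Melin~\cite{Me}, and to the non-commutative Taylor formula of Kantorovitz~\cite{Ka}. Hitrik and Polterovich \cite[Theorem 1.2]{HP1} proved that if
\begin{equation}\label{symb}
|\partial^\nu V(x)|\le C_\nu(1+|x|)^{-\eps-|\nu|},\qquad 0<\eps\le1,\qquad N=[n/\eps],
\end{equation}
then $R_N(t)$ is of trace class and $t^{n/2}\Tr R_N(t)$ has a complete expansion in powers of $t$, with explicit coefficients. In~\cite{HP2} they developed a more direct approach, free of multiple commutators.

These works give sufficient conditions on $V$. The same is true of Bouclet's work~\cite{Bo} on a different regularization, and of the results of Frank and Pushnitski~\cite{FP} on the differences $f(H)-f(H_0)$. In the converse direction, Smith and Zworski~\cite{SZ} showed that for bounded, compactly supported $V$, expansions of $\Tr R_0(t)$ to finite order are equivalent to Sobolev regularity of $V$; see~\cite{Sm} for manifolds. The trace class property is automatic in their setting. Here we assume no decay, smoothness or boundedness, and we recover both the decay and the regularity of $V$ from $R_N(t)$.

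Throughout, $V\in L^2_\loc(\R^n)$ is real, and $H$ is a self-adjoint extension of $-\Delta+V$ on $C_0^\infty$ which is bounded from below. The operator $H^k$ maps $L^2$ into the dual of $\cD(H^k)$, so (\ref{RN}) always defines an operator from $L^2$ to the dual of $\cD(H^N)$. We write $R_N(t)\in\fS_p$ if this operator takes values in $L^2$ and belongs to the Schatten class $\fS_p$. When the dimension is large compared with $N$, we shall assume that
\begin{equation}\label{K}
\|V\|_{q,u}:=\sup_x\|V\|_{L^q(B(x,1))}<\infty\quad\mbox{for some } q\in[2,\infty),\ q>n/2.
\end{equation}
This holds for every bounded potential.

Let $\cH^s$ be the $L^2$-Sobolev space of order $s$. Fix a partition of unity $\psi_\gamma=\psi(\cdot-\gamma)$, $\gamma\in\Z^n$, with $0\le\psi\in C_0^\infty$. We denote by $\ell^p\cH^s$ the space of distributions $f$ for which the sequence
$$
[f]_s=\bigl(\|\psi_\gamma f\|_{\cH^s}\bigr)_{\gamma\in\Z^n}
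$$
belongs to $\ell^p$. Our first result is the following.

\begin{theo}\label{T1}
Let $N\ge0$ and $1\le p<\infty$. Assume either that $N\ge1$ and $n\le 2N+1$, or that {\rm(\ref{K})} holds. Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $R_N(t)\in\fS_p$ for some $t>0$;
\item[\rm(ii)] $R_N(t)\in\fS_p$ for all $t>0$;
\item[\rm(iii)] $V\in\ell^{p(N+1)}\cH^{-2}$, and $\partial^\nu V\in\ell^p\cH^{N-2}$ for $|\nu|=N$.
\end{enumerate}
When $p=1$ and $N\ge1$, the first condition in {\rm(iii)} can be replaced by $V\in L^{N+1}$.
\end{theo}

To state the second result we recall the densities found in~\cite{HP1}. For smooth $V$, put
$$
a_{j,L}(x)=(-1)^j\sum_{k=0}^{L-j}\binom{L-j+\frac n2}{k+\frac n2}
\frac{H_y^{k+j}\bigl(|x-y|^{2k}\bigr)|_{y=x}}{4^k\,k!\,(k+j)!},
$$
an empty sum being zero. Let $\alpha_j(x)=0$ for $j<(N+2)/2$, and $\alpha_j(x)=a_{j,2j-1}(x)-a_{j,N}(x)$ otherwise. This is a polynomial in $V$ and its derivatives, whose linear part is a multiple of $\Delta^{j-1}V$. We write $\alpha_j^\circ(x)$ for $\alpha_j(x)$ with the linear part removed.

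\begin{theo}\label{T2}
Let $N\ge1$, and assume that $n\le2N+1$ or that {\rm(\ref{K})} holds. Suppose that $R_N(t)$ is of trace class, and put $Z(t)=(4\pi t)^{n/2}\Tr R_N(t)$. Then $\widehat V$ is square integrable in $|\xi|\ge2$, and the following holds as $t\to0^+$.
\begin{enumerate}
\item[\rm(a)] Let $s>0$. Then $Z(t)$ is equal to a polynomial plus $\cO(t^{s+2})$ if and only if
\begin{align*}
&\int_{|\xi|\ge2}|\xi|^{2s}|\widehat V(\xi)|^2\,d\xi<\infty,&&\mbox{when $s$ is an integer},\\
&\int_{|\xi|\ge\Lambda}|\widehat V(\xi)|^2\,d\xi=\cO(\Lambda^{-2s}),\quad\Lambda\to\infty,&&\mbox{when $s$ is not an integer}.
\end{align*}
\item[\rm(b)] $Z(t)$ has a complete asymptotic expansion in nonnegative integer powers of $t$ if and only if $\partial^\nu V\in L^2$ for all $|\nu|\ge N$. In that case $\alpha_j^\circ\in L^1$ for all $j$, and
\begin{equation}\label{exp}
\Tr R_N(t)\sim(4\pi t)^{-n/2}\sum_{j=1}^\infty t^j\int\alpha_j^\circ(x)\,dx .
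\end{equation}
\end{enumerate}
\end{theo}

\Remark In (\ref{symb}) one always has $N\ge n$, and in this range (\ref{K}) is not needed. Thus, for $N\ge n$, the operator $R_N(t)$ is of trace class and its trace has a complete expansion exactly when
$$
V\in L^{N+1},\qquad \partial^\nu V\in\ell^1\cH^{N-2}\ \ (|\nu|=N),\qquad \partial^\nu V\in L^2\ \ (|\nu|\ge N).
$$
Under (\ref{symb}) the linear part of $\alpha_j(x)$ has integral zero, so (\ref{exp}) is the expansion of~\cite{HP1}. In high dimensions some hypothesis on $V$ is necessary: without one, Theorem~\ref{T1} fails for $N\ge2$ and $n=4N-1$ (Proposition~\ref{counter}). We do not determine all the pairs $(n,N)$ for which (\ref{K}) can be omitted.

\medskip
The paper is organized as follows. Section 2 describes the operators $X_m$ for rough potentials. Theorem~\ref{T1} is proved in Section 3. The main point there is that Taylor's formula for $R_N(t)$ in terms of $X_{N+1}$ can be inverted at a single time, after which two coefficients of $X_{N+1}$ control $V$. In Section 4 we prove Theorem~\ref{T2}, and Section 5 contains the counterexample. The proofs of two auxiliary lemmas are postponed to Section 6.

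\section{The operators $X_m$ for rough potentials}

In this section we split the potential into low and high frequencies and estimate the contribution of each part to $X_m$.

We begin with some standard facts. Let $K=((1+|\gamma|)^{-n-1})_{\gamma\in\Z^n}$, so that $K\in\ell^1$ and $K*K\le CK$. Inequalities between sequences are understood termwise. If $\varphi(\xi)$ is a symbol of class $S^r$, the kernel of $\varphi(D)$ is smooth and rapidly decreasing off the diagonal, and hence
\begin{equation}\label{mult}
[\varphi(D)f]_{s-r}\le C\,K*[f]_s ,
\end{equation}
with $C$ bounded by a seminorm of $\varphi$ in $S^r$. We call $f$ band limited if $\widehat f$ has compact support. Such an $f$ is in $\ell^p\cH^s$ if and only if it is in $L^p$, and then all its derivatives are in $L^p\cap L^\infty$. The next lemma is a variant of the Birman--Solomyak criterion for the operators $f(x)g(D)$, see \cite[Chapter 4]{Si2}. In it, $\fS_\infty$ stands for the bounded operators, and $\cB\subset L^2$ is the closed subspace of functions whose Fourier transform is supported in $|\xi|\le1$.

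\begin{lemma}\label{L1}
Let $P=\sum_{|\nu|\le d}c_\nu(x)\partial^\nu$ have distribution coefficients, and let $s\in\R$, $1\le p\le\infty$.
\begin{enumerate}
\item[\rm(a)] If all $c_\nu\in\ell^p\cH^s$, then $P:\cH^M\to\cH^s$ is in $\fS_p$ for large $M$.
\item[\rm(b)] If $P:\cB\to\cH^s$ is in $\fS_p$, then all $c_\nu\in\ell^p\cH^s$.
\end{enumerate}
\end{lemma}

Fix $g\in C_0^\infty((-4,4))$ with $0\le g\le1$ and $g=1$ on $[-1,1]$. Put $\chi(\xi)=g(|\xi|^2)$, $\chi_l(\xi)=\chi(2^{-l}\xi)$ and, for tempered $V$,
$$
U=\chi(D)V,\qquad W=V-U,\qquad V_l=\chi_l(D)V .
$$
Since $1-\chi(\xi)=\sum_{|\nu|=N}\varphi_\nu(\xi)\xi^\nu$ with $\varphi_\nu\in S^{-N}$, condition (iii) of Theorem~\ref{T1} is equivalent to
\begin{equation}\label{UW}
U\in L^{p(N+1)},\qquad\partial^\nu U\in L^p\ \ (|\nu|=N),\qquad W\in\ell^p\cH^{2N-2}.
\end{equation}

If (\ref{K}) holds, then $V$ is $H_0$-bounded with relative bound zero \cite[Theorem XIII.96]{RS}. Thus $\cD(H)=\cH^2$, and $H:L^2\to\cH^{-2}$ is given by $-\Delta+V$. Moreover, $U$ and its derivatives are bounded, and $\|W\|_{q,u}<\infty$. In this case we set
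$$
\kappa=1-\frac n{2q}\in(0,1).
$$
By a {\em monomial of type} $(k,d)$ we mean a product $Q(V)=\partial^{\nu_1}V\cdots\partial^{\nu_k}V$ with $\sum|\nu_i|=d$.

\begin{lemma}\label{L2}
Assume {\rm(\ref{K})}. Let $Q$ be of type $(k,d)$ with $k\ge2$ and $d\le2(m-k)$. Let $\sigma>0$ and $s=\sigma+2m-2-2\kappa$. If $W\in\ell^\infty\cH^s$, then
$$
[Q(V)-Q(U)]_\sigma\le C\,K*[W]_s ,
$$
and $Q(V_l)\to Q(V)$ in $L^2_\loc$ as $l\to\infty$.
\end{lemma}

Lemmas~\ref{L1} and~\ref{L2} are proved in Section 6. For the low frequencies we use the Gagliardo--Nirenberg inequality~\cite{Ni}: if $0\le j<M$ and $1\le p,r\le\infty$, then
\begin{equation}\label{GN}
\|\nabla^jf\|_{r_j}\le C\|\nabla^Mf\|_p^{j/M}\|f\|_r^{1-j/M},\qquad \frac1{r_j}=\frac{j}{Mp}+\Bigl(1-\frac jM\Bigr)\frac1r .
\end{equation}

\begin{lemma}\label{L3}
Let $N\ge1$ and $0\le\theta\le1/(N+1)$. Suppose that $U\in L^{p/\theta}$ and $\partial^\nu U\in L^p$ for $|\nu|=N$. If $Q$ is of type $(k,d)$, then
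$$
Q(U)\in L^{p/\beta}\quad\mbox{for}\quad0\le\beta\le\min\Bigl(1,\ k\theta+\frac d{N+1}\Bigr).
$$
\end{lemma}

\begin{proof}
By H\"older's inequality it suffices to take $k=1$. All derivatives of $U$ are bounded, and those of order $d\ge N$ are in $L^p$. For $d<N$, (\ref{GN}) gives the exponent $\beta=\theta+d(1-\theta)/N$, which is at least $\theta+d/(N+1)$.
\end{proof}

The operators $X_m$ satisfy $X_{m+1}=X_mH_0-HX_m$. Accordingly, we define differential operators $P_m=P_m(V)$ by $P_0=I$ and $P_{m+1}=P_mH_0-H_0P_m-VP_m$. If the coefficients of $P_m$ are in $L^2_\loc$, then $P_{m+1}$ is well defined, with distribution coefficients. In terms of symbols,
\begin{equation}\label{rec}
P_{m+1}(x,\xi)=(\Delta_x+2i\xi\cdot\nabla_x-V)P_m(x,\xi).
\end{equation}
Hence, for $m\ge1$ and as long as $P_m$ is defined,
\begin{equation}\label{top}
P_m(x,\xi)=-(2i\xi\cdot\nabla)^{m-1}V+\mbox{terms of lower degree in }\xi .
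\end{equation}
The coefficients $h_m(V)=P_m(x,0)$ of order zero satisfy $h_{m+1}=(\Delta-V)h_m$. For smooth $V$, (\ref{rec}) shows that the coefficients of $P_m$ are linear combinations of monomials with
\begin{equation}\label{types}
1\le k\le m,\qquad m-k\le d\le2(m-k),
\end{equation}
and that
\begin{equation}\label{hm}
h_m(V)=-\Delta^{m-1}V+G_m(V).
\end{equation}
Here $G_1=0$, and for $m\ge2$ the expression $G_m(V)$ is the sum of $(-V)^m$ and a combination of monomials with $2\le k<m$ and $d=2(m-k)$.

\begin{lemma}\label{L4}
Assume {\rm(\ref{K})}, and let $W\in\ell^p\cH^{2m-2}$, where $m\ge1$ and $1\le p\le\infty$. Then for $j\le m$ the operator $P_j(V)$ is given by the same combination of monomials as in the smooth case. The coefficients of $P_j(V)-P_j(U)$ are in $\ell^p\cH^0$, and $X_j=P_j(V)$ on $\cH^\infty=\bigcap_s\cH^s$.
\end{lemma}

\begin{proof}
By (\ref{types}) and Lemma~\ref{L2}, the coefficients of $P_j(V_l)$ converge in $L^2_\loc$ to the corresponding expressions in $V$. We may therefore pass to the limit in (\ref{rec}), which proves the first assertion. The second follows from Lemma~\ref{L2} with $s=2m-2$, the linear terms being of order at most $2m-2$. In particular $P_j\cH^\infty\subset L^2$. Since $H=-\Delta+V$ on $L^2$, the last assertion follows by induction on $j$.
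\end{proof}

\section{Schatten class criteria for the remainder}

In this section we prove Theorem~\ref{T1}. Fix $c\ge1$ such that $H+c\ge1$. We first invert Taylor's formula, by the method of double operator integrals~\cite{BS}. Condition (\ref{K}) is not assumed in the next two statements.

\begin{prop}\label{inv}
Let $1\le p\le\infty$. If $R_N(t)\in\fS_p$ for some $t>0$, then $(H+c)^{-1}X_{N+1}:\cB\to L^2$ is in $\fS_p$.
\end{prop}

\begin{proof}
The scalar Taylor formula reads
\begin{equation}\label{scalar}
e^{-t\lambda}-\sum_{m=0}^N\frac{t^m}{m!}(\mu-\lambda)^me^{-t\mu}=(\mu-\lambda)^{N+1}\phi(\lambda,\mu),
\end{equation}
where
$$
\phi(\lambda,\mu)=\int_0^t\frac{(t-s)^N}{N!}e^{-s\lambda-(t-s)\mu}\,ds .
$$
Let $\lambda+c\ge1$ and $|\mu|\le4$. Restricting the integral to $s<t/(2(\lambda+c))$, we see that $(\lambda+c)\phi$ is bounded below by a positive constant. Also $|\partial_\mu^j\phi|\le t^j\phi$. Hence every $\mu$-derivative of
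$$
F(\lambda,\mu)=\frac{g(\mu)}{(\lambda+c)\phi(\lambda,\mu)}
$$
is bounded uniformly in $\lambda$. Expanding in a Fourier series in $\mu$, we get $F=\sum_{j\in\Z}F_j(\lambda)e_j(\mu)$, where $e_j(\mu)=e^{i\pi j\mu/4}1_{[-4,4]}(\mu)$ and $\sum_j\sup|F_j|<\infty$. Therefore
$$
T=\sum_jF_j(H)R_N(t)e_j(H_0)\in\fS_p .
$$
We claim that $T=(H+c)^{-1}X_{N+1}g(H_0)$. This gives the result, since $g(H_0)=I$ on $\cB$.

It suffices to check the claim after multiplying on the left by $1_{[-c,L]}(H)$, for every $L$. The difference of the two sides then has the form $\sum_iu_i(H)v_i(H_0)$, with $\sum_i\sup|u_i|\sup|v_i|<\infty$, and $\sum_iu_i(\lambda)v_i(\mu)=0$ by (\ref{scalar}). Apply the spectral theorem to the commuting left and right multiplications on $\fS_2$. It shows that $\sum_iu_i(H)Yv_i(H_0)=0$ for all $Y\in\fS_2$. Now let $Y$ run through finite rank projections converging strongly to $I$.
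\end{proof}

\begin{lemma}\label{dom}
Suppose that $R_N(t)$ is bounded on $L^2$ for some $t>0$, and let $m\le N$. Then $X_m:\cB\to\cD(H^{N-m})$ is bounded, $X_m=P_m$ on $\cB$, and the coefficients of $P_m$ are in $\ell^\infty\cH^0$. In particular, $V\in\ell^\infty\cH^{N-1}$ if $N\ge1$.
\end{lemma}

\begin{proof}
For $1\le m\le N$, Proposition~\ref{inv} shows that
$$
(H+c)^{m-N-1}X_{N+1}=\sum_{k=0}^{N+1}(-1)^k\binom{N+1}k(H+c)^{k+m-N-1}(H_0+c)^{N+1-k}
$$
is bounded from $\cB$ to $L^2$. The last term is $\pm(H+c)^m$, the others contain lower powers of $H+c$, and $H_0$ is a bounded operator in $\cB$. By induction, $(H+c)^m:\cB\to L^2$ is bounded for $m\le N$. This proves the first assertion.

On $\cD(H)$ the operator $H$ acts as $-\Delta+V$ in the sense of distributions. So if $m<N$, if $X_m=P_m$ on $\cB$, and if $P_m$ has coefficients in $\ell^\infty\cH^0$, then $X_{m+1}=P_{m+1}$ on $\cB$. By Lemma~\ref{L1}(b), $P_{m+1}$ again has coefficients in $\ell^\infty\cH^0$. This completes the induction, and the statement about $V$ follows from (\ref{top}).
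\end{proof}

For the sufficiency of (iii) we need an abstract lemma.

\begin{lemma}\label{square}
Let $A,B\ge1$ be self-adjoint, with $\cD(A)\subset\cD(B^{1/2})$, and put $Y=A^{-1}-B^{-1}$. If $YB^{-M}\in\fS_p$ for some $M\ge1$, where $1\le p<\infty$, then $\Gamma_t=e^{-tA}-e^{-tB}\in\fS_p$ for all $t>0$.
\end{lemma}

\begin{proof}
The operator $B^{1/2}Y$ is bounded. Splitting $Y$ by means of the projection $1_{[1,\Lambda]}(B)$, we find that its singular values satisfy $s_j(Y)\le C\Lambda^Mj^{-1/p}+C\Lambda^{-1/2}$. The choice $\Lambda=j^{1/(2Mp)}$ shows that $Y\in\fS_r$ for some finite $r\ge p$. Now $\Gamma_t=f(A^{-1})-f(B^{-1})$, where $f\in C_0^\infty(\R)$ equals $e^{-t/x}$ on $(0,1]$. By Duhamel's formula, $\|e^{i\tau A^{-1}}-e^{i\tau B^{-1}}\|_{\fS_r}\le|\tau|\,\|Y\|_{\fS_r}$. Fourier inversion gives $\Gamma_t\in\fS_r$ for all $t>0$.

Next, integrating the $s$-derivative of $A^{-1}e^{-sA}e^{-(t-s)B}B^{-1}$, we obtain
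$$
\Gamma_tB^{-2}=YB^{-1}e^{-tB}-e^{-tA}YB^{-1}+\int_0^te^{-sA}Ye^{-(t-s)B}\,ds .
$$
Hence $\Gamma_tB^{-M-2}\in\fS_p$, so that $\Gamma_te^{-tB}$ and its adjoint are in $\fS_p$. The identity
$$
\Gamma_{2t}=\Gamma_t^2+\Gamma_te^{-tB}+e^{-tB}\Gamma_t
$$
allows us to replace $r$ by $\max(p,r/2)$. We reach $r=p$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $N\ge1$, each of (i)--(iii) implies $V\in\ell^\infty\cH^{N-1}$, by Lemma~\ref{dom} or by (\ref{UW}). When $n\le2N+1$ we have $\frac12-\frac{N-1}n<\frac2n$, and the Sobolev embedding theorem gives (\ref{K}). We may thus assume (\ref{K}) in all cases. The implication (ii)$\Rightarrow$(i) is trivial.

\medskip
{\em (iii) implies (ii).} Let $H_U=H_0+U$, and let $R_N^U(t)$ be the corresponding remainder. By Lemma~\ref{L4},
\begin{equation}\label{split}
R_N(t)=R_N^U(t)+\bigl(e^{-tH}-e^{-tH_U}\bigr)-\sum_{m=1}^N\frac{t^m}{m!}\bigl(P_m(V)-P_m(U)\bigr)e^{-tH_0}.
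\end{equation}
The last sum is in $\fS_p$ by Lemmas~\ref{L4} and~\ref{L1}(a). For the middle term we apply Lemma~\ref{square} to $A=H+c$ and $B=H_U+c$, increasing $c$ if necessary. Here $Y=-A^{-1}WB^{-1}$ and $\cD(B^M)=\cH^{2M}$. Since $A^{-1}:\cH^{-2}\to L^2$ is bounded and $W\in\ell^p\cH^{-2}$, Lemma~\ref{L1}(a) gives $YB^{-M}\in\fS_p$ for large $M$.

For the first term we use the integral form of the remainder, cf.~\cite{Ka},~\cite{HP2}. Taylor's formula for $s\mapsto e^{-sH_U}e^{-(t-s)H_0}$ on $\cH^\infty$ gives
$$
R_N^U(t)=\int_0^t\frac{(t-s)^N}{N!}e^{-sH_U}P_{N+1}(U)e^{-(t-s)H_0}\,ds .
$$
The monomials in $P_{N+1}(U)$ have $k+d\ge N+1$. They are band limited, and they lie in $L^p$ by Lemma~\ref{L3} with $\theta=1/(N+1)$, or directly by (\ref{UW}) if $N=0$. By Lemma~\ref{L1}(a), $P_{N+1}(U)e^{-(t-s)H_0}$ is bounded in $\fS_p$ for $s\le t/2$, and $P_{N+1}(U)^*e^{-sH_U}$ is bounded in $\fS_p$ for $t/2\le s\le t$. Hence $R^U_N(t)\in\fS_p$.

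\medskip
{\em (i) implies (iii).} By Lemma~\ref{dom}, and since $H=-\Delta+V$ on $L^2$, we have $X_{N+1}=P_{N+1}$ on $\cB$. Proposition~\ref{inv} says that $P_{N+1}:\cB\to\cH^{-2}$ is in $\fS_p$. Lemma~\ref{L1}(b) and (\ref{top}) now give
\begin{equation}\label{two}
\partial^\nu V\in\ell^p\cH^{-2}\quad(|\nu|=N),\qquad h_{N+1}(V)\in\ell^p\cH^{-2}.
\end{equation}
For $N=0$ this is (iii). Let $N\ge1$. The first relation in (\ref{two}) shows that
\begin{equation}\label{first}
\partial^\nu U\in L^p\quad(|\nu|=N),\qquad W\in\ell^p\cH^{N-2}.
\end{equation}
We obtain the rest of (\ref{UW}) in three steps.

\smallskip
{\em Step 1: $W\in\ell^\infty\cH^{2N-2}$.} We know that $W\in\ell^\infty\cH^0$. Let $1\le m<N$, and suppose that $W\in\ell^\infty\cH^s$ with $s\ge2m-2$. Then (\ref{hm}) holds by Lemma~\ref{L4}. We have $h_m(V)\in\ell^\infty\cH^2$ by Lemmas~\ref{dom} and~\ref{L1}(b), and $G_m(V)\in\ell^\infty\cH^{s-2m+2+2\kappa}$ by Lemma~\ref{L2}. Solving (\ref{hm}) for $\Delta^{m-1}V$ and using (\ref{mult}), we get $W\in\ell^\infty\cH^{\min(2m,\,s+2\kappa)}$. Finitely many repetitions give $W\in\ell^\infty\cH^{2m}$, and the claim follows by induction on $m$.

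\smallskip
{\em Step 2: $W\in\ell^p\cH^{2N-2}$.} The sequence $w=[W]_{2N-2}$ is bounded by Step 1. Put
$$
r=G_N(V)-G_N(U),\qquad \zeta=h_N(V)-h_N(U)=r-\Delta^{N-1}W .
$$
By Lemma~\ref{L2} with $\sigma=\kappa$ and interpolation, for every $\delta>0$,
\begin{equation}\label{rbound}
[r]_0\le C\,K*[W]_{2N-2-\kappa}\le\delta\,K*w+C_\delta\,K*[W]_{N-2}.
\end{equation}
In particular $[\zeta]_0\le C\,K*w$. Since $2-\kappa>n/q$, the product of an $L^q$ function and an $L^2$ function lies in $\cH^{\kappa-2}$. Therefore
\begin{equation}\label{Vz}
[V\zeta+Wh_N(U)]_{\kappa-2}\le C\,K*w .
\end{equation}
The recursion for $h_m$ gives
$$
\Delta\zeta=h_{N+1}(V)-h_{N+1}(U)+V\zeta+Wh_N(U).
$$
We apply to this equation the multiplier $\varphi_l(\xi)=(1-\chi_l(\xi))|\xi|^{-2}$. For large $l$ it annihilates the band limited function $h_{N+1}(U)$, and we obtain
$$
\Delta^{N-1}W=\chi_l(D)\Delta^{N-1}W+(1-\chi_l(D))r+\varphi_l(D)\bigl(h_{N+1}(V)+V\zeta+Wh_N(U)\bigr).
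$$
Note that $\varphi_l=\cO(2^{-l\kappa})$ in $S^{\kappa-2}$. Also $w\le C\,K*[\Delta^{N-1}W]_0$, because $\widehat W$ vanishes in $|\xi|<1$. From (\ref{mult}), (\ref{rbound}) and (\ref{Vz}) we conclude that
$$
w\le\vartheta\,K*w+z,\qquad\vartheta=C(2^{-l\kappa}+\delta),\qquad z=C_{l,\delta}\,K*\bigl([W]_{N-2}+[h_{N+1}(V)]_{-2}\bigr).
$$
Here $z\in\ell^p$ by (\ref{two}) and (\ref{first}). Choose $l$ and $\delta$ so that $\vartheta\|K\|_{\ell^1}\le1/2$. Since $w$ is bounded, iteration yields $w\le\sum_{j\ge0}(\vartheta K*)^jz\in\ell^p$.

\smallskip
{\em Step 3: $U\in L^{p(N+1)}$.} By Step 2, (\ref{two}), (\ref{Vz}) and the equation for $\Delta\zeta$, we have $h_{N+1}(U)\in\ell^p\cH^{-2}$. Being band limited, this function is in $L^p$. Suppose that $U\in L^{p/\theta}$ with $0\le\theta<1/(N+1)$; this is true for $\theta=0$. Apart from $(-U)^{N+1}$, the monomials in $h_{N+1}(U)$ are of type $(N+1-i,2i)$ with $i\ge1$, and
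$$
(N+1-i)\theta+\frac{2i}{N+1}\ge(N+1)\theta+\frac1{N+1}.
$$
Lemma~\ref{L3} shows that $U^{N+1}\in L^{p/\beta}$ with $\beta=\min\bigl(1,(N+1)\theta+\frac1{N+1}\bigr)$. Thus $\theta$ can be replaced by $\min\bigl(\frac1{N+1},\theta+\frac1{(N+1)^2}\bigr)$. After $N+1$ steps we reach $\theta=1/(N+1)$, which proves (\ref{UW}).

\medskip
Finally, let $p=1$ and $N\ge1$. Clearly $L^{N+1}\subset\ell^{N+1}\cH^{-2}$. Conversely, under (\ref{UW}) both $W$ and $V^N-U^N$ are in $\ell^1\cH^0\subset L^1\cap L^2$, by Lemma~\ref{L2} when $N\ge2$. Hence $|V|^{N+1}\le(|U|+|W|)(|U|^N+|V^N-U^N|)$ is integrable.
\end{proof}

\Example Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$$
V(x)=\langle x\rangle^{-\eps}\cos\bigl(\langle x\rangle^{1-\rho}\bigr),\qquad0<\eps\le1,\quad0\le\rho\le1 .
$$
By Theorem~\ref{T1}, $R_N(t)$ is of trace class if and only if $\eps(N+1)>n$ and $\eps+\rho N>n$. For $\rho=1$ this means $N\ge[n/\eps]$, so the number of terms used in~\cite{HP1} cannot be reduced. For $\rho=0$ no number of terms is sufficient.

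\section{Asymptotics of regularized traces}

This section is devoted to Theorem~\ref{T2}. In view of Section 3, we assume that $N\ge1$ and that (\ref{K}) and (\ref{UW}) hold with $p=1$. In particular $W\in L^1\cap L^2$. We write $Z_V$ for $Z$ to indicate the potential.

Let $b(u)$, $0\le u\le1$, be the standard Brownian bridge in $\R^n$, and put
$$
A_f=A_f(t,x)=\int_0^1f\bigl(x+\sqrt{2t}\,b(u)\bigr)\,du .
$$
By (\ref{K}), $V$ is in the Kato class. Hence $e^{-tH}$ has a bounded continuous kernel, and the Feynman--Kac formula $(4\pi t)^{n/2}e^{-tH}(x,x)=E\,e^{-tA_V}$ holds, see~\cite{Si1},~\cite{BHL}. For a bounded measurable set $\Omega$, the operator $1_\Omega R_N(t)1_\Omega$ is a finite sum of products of two Hilbert--Schmidt operators. Its trace is therefore the integral over $\Omega$ of the diagonal values of the kernel. As $R_N(t)\in\fS_1$, these values are integrable over $\R^n$, and
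\begin{equation}\label{diag}
Z_V(t)=\int\bigl(E\,e^{-tA_V}-\Sigma_V\bigr)\,dx,\qquad
\Sigma_V=\sum_{m=0}^N\frac{t^m}{m!}\Bigl(\frac t\pi\Bigr)^{n/2}\int P_m(x,\xi)e^{-t|\xi|^2}\,d\xi .
\end{equation}
The function $\Sigma_V$ is a polynomial in $t$ of degree at most $N$. We first treat smooth potentials.

\begin{prop}\label{smooth}
If in addition $\partial^\nu V\in L^2$ for all $|\nu|\ge N$, then $\alpha_j^\circ\in L^1$ for all $j$, and {\rm(\ref{exp})} holds.
\end{prop}

\begin{proof}
Now $W\in\cH^\infty\cap L^1$, so all derivatives of $V$ are bounded. We write the integrand in (\ref{diag}) as $z^1+z^\circ$, where $z^1$ is the part linear in $V$.

Put $\omega=|\eta|^2+2\xi\cdot\eta$. By (\ref{rec}), the linear part of $P_m(x,\xi)$ is obtained from $V$ by the Fourier multiplier $-(-\omega)^{m-1}$ in the variable $\eta$. The term $-tEA_V$ corresponds to the multiplier
$$
-t\int_0^1e^{-tu(1-u)|\eta|^2}\,du=-\Bigl(\frac t\pi\Bigr)^{n/2}\int e^{-t|\xi|^2}\int_0^te^{-s\omega}\,ds\,d\xi .
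$$
Thus $z^1=L_t(D)V$, where $L_t\in S^{2N-2}$ and
$$
L_t(\eta)=-\Bigl(\frac t\pi\Bigr)^{n/2}\int e^{-t|\xi|^2}\sum_{m>N}\frac{t^m}{m!}(-\omega)^{m-1}\,d\xi=\cO(|\eta|^N),\qquad\eta\to0 .
$$
The function $L_t(D)W$ is integrable by (\ref{mult}), and its Fourier transform vanishes near the origin. The function $L_t(D)U$ is a sum of convolutions of Schwartz functions with the derivatives $\partial^\nu U\in L^1$, $|\nu|=N$. Each of these derivatives has integral zero. Indeed, it equals $\partial_if$ with $f\in L^{N+1}$, so its integral vanishes on almost every line parallel to the $x_i$-axis. We conclude that $z^1\in L^1$ and $\int z^1\,dx=0$.

We turn to $z^\circ$. By (\ref{GN}) with $r=1$, $p=\infty$ and $M$ large, every derivative of $W$ is in $L^{1/\beta}$ for $0\le\beta<1$. Together with Lemma~\ref{L3} this gives $\partial^\nu V\in L^{1/\beta}$ whenever $0\le\beta<1$ and $\beta\le(|\nu|+1)/(N+1)$. H\"older's inequality with $\beta_i=(|\nu_i|+1)/(k+d)$, where $d=\sum|\nu_i|$, now shows that
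\begin{equation}\label{holder}
\sup_{y_1,\dots,y_k}\int\prod_{i=1}^k|\partial^{\nu_i}V(x+y_i)|\,dx<\infty\qquad\mbox{if } k\ge2,\ k+d\ge N+1 .
\end{equation}
Let $M\ge N$. Replace $e^{-tA_V}$ by its Taylor polynomial of degree $M$ in $tA_V$. After taking the expectation, the error is $\cO(t^{M+1})$ in $L^1\cap L^\infty$, since $V\in L^{M+1}\cap L^\infty$. For $2\le k\le M$, expand $\prod_{i=1}^kV(x+\tau b(u_i))$ in powers of $\tau=\sqrt{2t}$, with an integral remainder of order $2M$. The odd powers have expectation zero. By (\ref{holder}), the remainder contributes $\cO(t^M)$ in $L^1\cap L^\infty$ to $EA_V^k$. Consequently
$$
z^\circ(t,x)=\sum_{j\le M}\beta_j(x)t^j+\cO(t^{M+1}),
$$
with the remainder estimated in $L^1\cap L^\infty$. Since $z^\circ(t,\cdot)\in L^1$ for every $t$, all the $\beta_j$ are integrable.

The pointwise expansion of $z^1+z^\circ$ is $\sum\alpha_j(x)t^j$. This is computed in \cite[proof of Theorem 1.2]{HP1}, by a local argument which applies to every smooth bounded $V$ and every $N$. Hence $\beta_j=\alpha_j^\circ$, and integration gives (\ref{exp}).
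\end{proof}

For rough potentials we follow the scheme of Smith and Zworski~\cite{SZ}: the quadratic term detects the regularity of $V$, and the higher terms are better behaved. We estimate the latter by a dyadic decomposition, with the help of the following bound.

\begin{lemma}\label{moment}
For $0<t\le1$ and $j\ge0$, with $C$ depending only on $n$ and $q$,
$$
\int E\,|A_fA_{f_1}\cdots A_{f_j}|\,dx\le j!\,(Ct^{\kappa-1})^j\,\|f\|_1\prod_{i=1}^j\|f_i\|_{q,u}.
$$
\end{lemma}

\begin{proof}
We may take all the functions nonnegative. For fixed $u$, the process $b(u+\cdot)-b(u)$, with time taken modulo $1$, is again a Brownian bridge. Translating $x$ by $\sqrt{2t}\,b(u)$, we see that the left-hand side equals $\int f(x)E(A_{f_1}\cdots A_{f_j})\,dx$. By H\"older's inequality it remains to show that $E(tA_{f_i})^j\le j!\,(Ct^\kappa\|f_i\|_{q,u})^j$.

This is Khasminskii's argument. We have $\int_0^t\|e^{-sH_0}f_i\|_\infty\,ds\le Ct^\kappa\|f_i\|_{q,u}$, and the Markov property gives the required bound for Brownian motion in place of the bridge. The first half of the bridge has density at most $2^{n/2}$ with respect to Brownian motion, and the second half is handled by time reversal.
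\end{proof}

For $s\ge0$, let $(B_s)$ denote the condition $\int_{|\xi|\ge\Lambda}|\widehat W|^2\,d\xi=\cO(\Lambda^{-2s})$. Note that $(B_0)$ holds. Put
$$
\Phi(t)=\int EA_W^2\,dx .
$$

\begin{prop}\label{reduce}
If $(B_s)$ holds, then $Z_V(t)-\frac12t^2\Phi(t)$ is equal to a polynomial plus $\cO(t^{s+2+\kappa/2})$.
\end{prop}

\begin{proof}
Proposition~\ref{smooth} applies to the potential $U$, so $Z_U$ has a complete expansion. By Lemma~\ref{L4}, $\int(\Sigma_V-\Sigma_U)\,dx$ is a polynomial in $t$. In view of (\ref{diag}) it remains to consider
$$
\int E\bigl(e^{-tA_V}-e^{-tA_U}\bigr)\,dx=\sum_{k=1}^\infty\frac{(-t)^k}{k!}T_k(t),\qquad T_k(t)=\int E\bigl(A_V^k-A_U^k\bigr)\,dx .
$$
By Lemma~\ref{moment} the $k$-th term is at most $t(Ct^\kappa)^{k-1}\|W\|_1$ in modulus. So the series converges for small $t$, and only finitely many terms need attention.

We shall use the following observation. Suppose that $F(y)=\int\prod_{i=1}^kf_i(x+y_i)\,dx$ is bounded, with Fourier transform supported in the ball of radius $\Lambda$. Then $\int E\prod A_{f_i}\,dx$ is smooth in $t\ge0$, and its $j$-th derivative is at most $C_{j,k}\Lambda^{2j}\sup|F|$. Indeed, this function is an average of Gaussian expectations $EF(\sqrt{2t}\,b(u_1),\dots,\sqrt{2t}\,b(u_k))$. Differentiation in $t$ amounts to applying to $F$ a homogeneous second order operator with bounded constant coefficients, and Bernstein's inequality applies.

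In particular $T_2-\Phi=2\int EA_UA_W\,dx$ is smooth in $t\ge0$, while $T_1=\int W\,dx=0$. Fix $k\ge3$, and put $v_l=V_l-V_{l-1}$. We have $V_0=U$, $\|V-V_l\|_1\to0$ and $\sup_l\|V_l\|_{q,u}<\infty$. Hence Lemma~\ref{moment} gives
$$
T_k=\sum_{l=1}^\infty T_{k,l},\qquad T_{k,l}=\sum_{i=0}^{k-1}\int E\,A_{v_l}A_{V_l}^iA_{V_{l-1}}^{k-1-i}\,dx .
$$
Each $T_{k,l}$ is smooth in $t\ge0$. We may therefore restrict ourselves to $l>l_0$, where $2^{l_0}>4k$. Then $\int A_{v_l}A_{V_{l-l_0}}^{k-1}\,dx=0$, because the Fourier transforms of the two factors are supported in $|\xi|\ge2^{l-1}$ and in $|\xi|<2^{l-1}$, respectively. Subtracting this integral from each summand, we write $T_{k,l}$ as a sum of a bounded number of terms
$$
\int E\,A_{v_l}A_{v_{l'}}A_{f_3}\cdots A_{f_k}\,dx,\qquad l-l_0<l'\le l,\quad f_i\in\{V_l,V_{l-1},V_{l-l_0}\}.
$$
Put $\eps_l=\sum_{l-l_0<l'\le l}\|v_{l'}\|_2^2$ and $\sigma=s-(k-2)(1-\kappa)$. By $(B_s)$ we have $\sum_{l\ge L}\eps_l\le C4^{-Ls}$. By (\ref{K}) we have $\|f_i\|_\infty\le C2^{ln/q}=C4^{l(1-\kappa)}$. The observation above then gives
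\begin{equation}\label{low}
|\partial_t^jT_{k,l}(t)|\le C_j4^{l(j-\sigma)} .
\end{equation}
On the other hand, $2|A_{v_l}A_{v_{l'}}|\le A_f$ with $f=v_l^2+v_{l'}^2$, and Lemma~\ref{moment} gives
\begin{equation}\label{high}
|T_{k,l}(t)|\le Ct^{-(k-2)(1-\kappa)}\eps_l .
\end{equation}

Let $J$ be the least nonnegative integer with $J\ge\sigma$. Let $\pi_l$ be the Taylor polynomial of $T_{k,l}$ at $0$ of degree $J-1$, with $\pi_l=0$ if $J=0$. By (\ref{low}), $\sum_l\pi_l$ converges to a polynomial, and as $t\to0^+$,
$$
\sum_{4^lt\le1}|T_{k,l}(t)-\pi_l(t)|\le C\sum_{4^lt\le1}t^J4^{l(J-\sigma)}\le Ct^\sigma|\log t|,\qquad\sum_{4^lt>1}|\pi_l(t)|\le Ct^\sigma .
$$
By (\ref{high}), $\sum_{4^lt>1}|T_{k,l}(t)|\le Ct^\sigma$ as well. Thus $t^kT_k(t)$ is a polynomial plus $\cO(t^{k+\sigma}|\log t|)$. Since $k+\sigma=s+2+(k-2)\kappa\ge s+2+\kappa$, the proposition follows.
\end{proof}

For $s>0$, let $(C_s)$ mean that $W\in\cH^s$ if $s$ is an integer, and that $(B_s)$ holds otherwise. This is the condition in Theorem~\ref{T2}(a), and it implies $(B_s)$.

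\begin{lemma}\label{quad}
Let $s>0$. Then $\Phi(t)$ is a polynomial plus $\cO(t^s)$ if and only if $(C_s)$ holds.
\end{lemma}

\begin{proof}
Each component of $b(u_1)-b(u_2)$ has variance $u(1-u)$, where $u=|u_1-u_2|$. Since $W$ is real, Plancherel's theorem gives, as in~\cite{SZ},
$$
\Phi(t)=(2\pi)^{-n}\int_0^1\!\!\int e^{-tu(1-u)|\xi|^2}|\widehat W(\xi)|^2\,d\xi\,du=\int_0^\infty e^{-tr}\,d\rho(r).
$$
Here $\rho$ is the finite positive measure obtained by the substitution $r=u(1-u)|\xi|^2$. We have $u(1-u)\le\frac14$ on $[0,1]$ and $u(1-u)\ge\frac3{16}$ on $[\frac14,\frac34]$. Hence $(C_s)$ is equivalent to $\int r^s\,d\rho<\infty$ for integer $s$, and to $\rho([R,\infty))=\cO(R^{-s})$ otherwise.

Let $J$ be the least integer with $J\ge s$. The sufficiency of $(C_s)$ follows by integrating the inequality
$$
\Bigl|e^{-tr}-\sum_{j<J}\frac{(-tr)^j}{j!}\Bigr|\le C\min\bigl((tr)^J,(tr)^{J-1}\bigr).
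$$
Conversely, suppose that $\Phi$ is a polynomial plus $\cO(t^s)$. Taking the $J$-th difference with step $t$ at the origin, we get $\int(1-e^{-tr})^J\,d\rho(r)=\cO(t^s)$. This implies $\rho([1/t,\infty))=\cO(t^s)$. If $s=J$, Fatou's lemma gives $\int r^s\,d\rho<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In $|\xi|\ge2$ we have $\widehat V=\widehat W\in L^2$. If $(C_s)$ holds, then $Z$ is a polynomial plus $\cO(t^{s+2})$ by Proposition~\ref{reduce} and Lemma~\ref{quad}.

Conversely, let $Z$ be a polynomial plus $\cO(t^{s+2})$. Suppose that $(B_{s'})$ holds for some $0\le s'<s$, and put $s''=\min(s,s'+\kappa/2)$. By Proposition~\ref{reduce}, $t^2\Phi(t)$ is a polynomial plus $\cO(t^{s''+2})$. This polynomial is divisible by $t^2$, since $\Phi$ is bounded. Lemma~\ref{quad} then gives $(C_{s''})$. Starting from $s'=0$, we reach $(C_s)$ in finitely many steps. This proves (a).

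If $Z$ has a complete expansion, then $W\in\cH^\infty$ by (a). Since $\partial^\nu U\in L^1\cap L^\infty$ for $|\nu|\ge N$, we get $\partial^\nu V\in L^2$ for these $\nu$. The rest of (b) is Proposition~\ref{smooth}.
\end{proof}

\section{Inverse square potentials in high dimensions}

We show here that semiboundedness alone does not suffice for Theorem~\ref{T1} in all dimensions. The reason is that for a critical singularity the two terms of $h_2=V^2-\Delta V$ can cancel.

\begin{prop}\label{counter}
Let $N\ge2$, $n=4N-1$ and $V(x)=-2(n-4)\chi(x)|x|^{-2}$. Then $-\Delta+V$ is nonnegative on $C_0^\infty$. For its Friedrichs extension, $R_N(t)$ is of trace class for all $t>0$, although condition {\rm(iii)} of Theorem~{\rm\ref{T1}} fails.
\end{prop}

\begin{proof}
Since $n\ge7$, we have $V\in L^2$ and $2(n-4)<(n-2)^2/4$. By Hardy's inequality $H\ge0$, the form domain of $H$ is $\cH^1$, and $H:\cH^1\to\cH^{-1}$ is given by $-\Delta+V$. Lemmas~\ref{L1}(a) and~\ref{square}, with $A=H+1$ and $B=H_0+1$, show that $e^{-tH}-e^{-tH_0}\in\fS_1$.

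Let $1\le m\le N$. The coefficients of $P_m$ are compactly supported and smooth away from the origin. Near the origin, the coefficient of $\partial^\nu$ is homogeneous of degree $|\nu|-2m>-n$. Moreover $\Delta V=V^2$ there, so $h_m$ vanishes near the origin for $m\ge2$. Thus all the degrees which occur are at least $1-2N>-n/2$, and they are at least $2-2N$ when $m<N$. The coefficients of $P_m$ are therefore in $L^2$, and in $\cH^1$ when $m<N$. By induction $X_m=P_m$ on $\cH^\infty$, and $X_me^{-tH_0}\in\fS_1$ by Lemma~\ref{L1}(a). Hence $R_N(t)\in\fS_1$.

On the other hand, the derivatives of $|x|^{-2}$ of order $2N-2$ are homogeneous of degree $-2N<-n/2$, and they are not all zero. So $V\notin\cH^{2N-2}_\loc$, and (\ref{UW}) fails.
\end{proof}

\section{Proofs of Lemmas~\ref{L1} and~\ref{L2}}

In this section $\tilde\psi\in C_0^\infty$ equals $1$ near $\supp\psi$, and $\tilde\psi_\gamma=\tilde\psi(\cdot-\gamma)$. We recall that $\cH^s=\ell^2\cH^s$, with equivalent norms.

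\begin{proof}[Proof of Lemma~\ref{L1}]
(a) It suffices to consider multiplication by $f\in\ell^p\cH^s$. It factors as
$$
\cH^M\longrightarrow\bigoplus_\gamma\cH^M\longrightarrow\bigoplus_\gamma\cH^s\longrightarrow\cH^s .
$$
The outer maps $u\mapsto(\tilde\psi_\gamma u)$ and $(v_\gamma)\mapsto\sum\tilde\psi_\gamma v_\gamma$ are bounded, and the middle map is diagonal, with entries $u\mapsto(\psi_\gamma f)\tilde\psi_\gamma u$. Multiplication by $\tilde\psi$ is of trace class from $\cH^M$ to $\cH^{M-n-1}$. For large $M$ the elements of the latter space are multipliers of $\cH^s$. So the entry with index $\gamma$ has trace norm at most $C\|\psi_\gamma f\|_{\cH^s}$, and the middle map is in $\fS_p$.

(b) Let $u\in\cB$ be a Schwartz function, and put $u_\gamma=u(\cdot-\gamma)$. Choose unit vectors $v_\gamma\in\cH^{-s}$ such that $\|\psi_\gamma Pu_\gamma\|_{\cH^s}=\langle Pu_\gamma,\psi_\gamma v_\gamma\rangle$. The families $(u_\gamma)$ and $(\psi_\gamma v_\gamma)$ are the images of the standard basis of $\ell^2(\Z^n)$ under bounded maps into $\cB$ and $\cH^{-s}$. Hence the numbers $\|\psi_\gamma Pu_\gamma\|_{\cH^s}$ are the diagonal entries of an operator of class $\fS_p$ in $\ell^2$, and so they form a sequence in $\ell^p$.

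Take $u$ with no zeros on $\supp\psi$, and apply this to the functions $x^\beta u\in\cB$, $|\beta|\le d$. The matrix $\bigl(\partial^\nu(x^\beta u)\bigr)_{|\nu|,|\beta|\le d}$ is invertible wherever $u\ne0$, because at such a point every jet of order $d$ is the jet of $u$ times a polynomial of degree at most $d$. Thus there are $\theta_{\nu\beta}\in C_0^\infty$ such that
$$
\psi_\gamma c_\nu=\sum_{|\beta|\le d}\theta_{\nu\beta}(\cdot-\gamma)\,\psi_\gamma P\bigl((x^\beta u)_\gamma\bigr).
$$
It follows that $c_\nu\in\ell^p\cH^s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
The difference $Q(V)-Q(U)$ is a sum of monomials $Q'(W)$ of types $(k',d')$, with $1\le k'\le k$ and $d'\le d$, multiplied by functions which are bounded with all their derivatives. For each of them,
$$
d'+(k'-1)\frac nq\le2(m-k)+(k-1)(2-2\kappa)\le2m-2-2\kappa=s-\sigma .
$$
Put $f=\tilde\psi_\gamma W$, $f_l=\chi_l(D)f$ for $l\ge0$, and $f_{-1}=0$. The norms $\|f\|_q$ are bounded uniformly in $\gamma$, so Bernstein's inequality gives $\|\partial^\nu f_l\|_\infty\le C2^{l(|\nu|+n/q)}$. The function $u_l=Q'(f_l)-Q'(f_{l-1})$ has its Fourier transform supported in $|\xi|\le k2^{l+1}$. Changing one factor at a time, we see that
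$$
\|u_l\|_2\le C2^{l(s-\sigma)}\|f_l-f_{l-1}\|_2 .
$$
Since $\sigma>0$, the standard estimate for series with spectra in dyadic balls \cite[Chapter 2]{BCD} shows that $\sum u_l$ converges in $\cH^\sigma$, with
$$
\Bigl\|\sum_lu_l\Bigr\|_{\cH^\sigma}^2\le C\sum_l4^{l\sigma}\|u_l\|_2^2\le C\|f\|_{\cH^s}^2 .
$$
The partial sums are $Q'(f_l)$. As $s>d'$, a subsequence of them converges almost everywhere to $Q'(f)$. Hence $Q'(f_l)\to Q'(f)$ in $\cH^\sigma$, and $\|Q'(f)\|_{\cH^\sigma}\le C\|f\|_{\cH^s}$. Since $\psi_\gamma Q'(W)=\psi_\gamma Q'(f)$, this proves the estimate. Finally, $V_l-U-f_l\to0$ in $C^\infty$ near $\supp\psi_\gamma$, and therefore $Q(V_l)\to Q(V)$ in $L^2_\loc$.
\end{proof}

\end{document}
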